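\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ktau}{\boldsymbol\tau}
\newcommand{\krho}{\boldsymbol\rho}
\newcommand{\kdel}{\boldsymbol\Delta}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Mar\v{c}enko-Pastur Law for Kendall's Tau via Cyclic Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bandeira, Lodhia and Rigollet that, for data with independent continuous coordinates, the spectrum of Kendall's rank correlation matrix follows an affine image of the Mar\v{c}enko-Pastur law. Kendall's matrix is exactly a convex combination, with weights tending to $2/3$ and $1/3$, of Spearman's matrix and a matrix built from the cyclic order of triples. Exchanging two observations shows that the last matrix is close to the identity. No Hoeffding decomposition is needed.
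\end{abstract}

\section{Introduction}

Rank correlations measure the association between random variables without any assumption on their moments. The two in common use are Spearman's $\rho$ and Kendall's $\tau$. Given $n$ observations of $p$ variables, computing them for every pair of variables produces two $p\times p$ matrices, $\krho$ and $\ktau$. When $p$ is comparable to $n$, their eigenvalues are spread out even if the variables are independent. This spread is described by the empirical spectral distribution, which puts mass $1/p$ on each eigenvalue.

For a sample covariance matrix of i.i.d.\ standardized entries, that distribution tends to the Mar\v{c}enko-Pastur law~\cite{MP67}. Spearman's matrix is the sample covariance matrix of the standardized ranks, and Bai and Zhou~\cite{BZ08} showed that it has the same limit. Kendall's matrix is instead an average of $\binom n2$ dependent matrices of rank one. Its limit was found by Bandeira, Lodhia and Rigollet~\cite{BLR17}.

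Their proof applies Hoeffding's decomposition~\cite{Hoe48} to the vectors $\sign(X_i-X_j)$, multiplies out, separates the diagonal, and bounds four error matrices. Extensions to dependent coordinates~\cite{LWW23} and to general antisymmetric kernels~\cite{BE25} follow the same plan; see~\cite{DFH25} for data with ties. One can also project each entry of $\ktau$, as is done in~\cite{SB26} for $p/n\to0$. This merges the off-diagonal errors, but one must still compute the projection, control its remainder and treat the diagonal separately.

The purpose of this paper is to replace the decomposition by an algebraic identity and a symmetry. The identity reads
\begin{equation}
\label{eq:identity}
\ktau=\frac{2(n+1)}{3n}\,\krho+\frac{n-2}{3n}\,\kdel\,,
\end{equation}
where $\kdel$ is a correlation matrix that compares the cyclic orders of triples of observations. The symmetry is that exchanging two points of a triple reverses its cyclic order, and it forces $\kdel$ to be close to $I_p$. The constants in the following theorem can thus be read off~\eqref{eq:identity}.

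\begin{theorem}[\cite{BLR17}]
\label{thm:main}
Let $X_1,\dots,X_n$ be i.i.d.\ random vectors in $\R^p$ whose coordinates are independent and have continuous distribution functions. If $n\to\infty$ and $p/n\to\gamma\in(0,\infty)$, then the empirical spectral distribution of $\ktau$ converges in probability to the law of
\[
\frac23Y+\frac13\,,
\]
where $Y$ has the standard Mar\v{c}enko-Pastur law with parameter $\gamma$, defined in Theorem~\ref{thm:mp}.
\end{theorem}

Continuity is slightly weaker than the existence of densities assumed in~\cite{BLR17}. As in that paper, the observations share one law, while different coordinates may have different laws.

The passage from $\krho$ to $\ktau$ involves a single error matrix, whose diagonal is zero, and it uses neither distribution functions nor conditional expectations. We also reprove the known limit for $\krho$, in a few lines, in the appendix. The only results taken for granted are therefore the Mar\v{c}enko-Pastur theorem for i.i.d.\ entries and the Hoffman-Wielandt inequality.

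\medskip\noindent\textsc{Notation:} We write $[n]=\{1,\dots,n\}$, $x(k)$ for the $k$th coordinate of a vector $x$, and $x\otimes y=xy^\top$. The function $\sign$ acts coordinatewise, with $\sign(0)=0$. The Frobenius norm is $\|\cdot\|_\F$, and $\lambda_1(M)\ge\dots\ge\lambda_p(M)$ are the eigenvalues of a symmetric matrix $M$. Random probability measures $\mu_n$ converge in probability to $\mu$ if $\int f\,d\mu_n\to\int f\,d\mu$ in probability for every bounded continuous $f$, or equivalently for every bounded Lipschitz $f$.

\section{Kendall's Tau and Cyclic Order}
\label{sec:kendall}

Let $n\ge3$. Almost surely no coordinate of the sample has a tie, and we work on this event. For $i,j,m\in[n]$, define vectors of $\R^p$ by
\[
A_{ij}=\sign(X_i-X_j)\,,\qquad
R_i=\sum_{j=1}^nA_{ij}\,,\qquad
C_{ijm}=A_{ij}+A_{jm}+A_{mi}\,.
\]
If $X_i(k)$ has rank $r$ among $X_1(k),\dots,X_n(k)$, then $R_i(k)=2r-n-1$. The \textbf{Kendall} and \textbf{Spearman} matrices are therefore
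\[
\ktau=\frac{1}{n(n-1)}\sum_{i,j\in[n]}A_{ij}\otimes A_{ij}\,,
\qquad
\krho=\frac{3}{n(n^2-1)}\sum_{i\in[n]}R_i\otimes R_i\,.
\]

The vector $C_{ijm}$ has two elementary properties.
\begin{enumerate}
\item[(a)] It changes sign when two indices are exchanged, because $A_{ji}=-A_{ij}$. In particular, it vanishes when two indices coincide.
\item[(b)] For distinct indices its coordinates are $\pm1$, because three nonzero numbers $x-y$, $y-z$, $z-x$ cannot all have the same sign.
\end{enumerate}
If the real line is closed up into a circle, $C_{ijm}(k)$ is the orientation of the three points $X_i(k),X_j(k),X_m(k)$. For a triple $T=\{i<j<m\}\subset[n]$, write $C_T=C_{ijm}$, and set
\[
\kdel=\frac{1}{\binom n3}\sum_{T}C_T\otimes C_T
=\frac{1}{n(n-1)(n-2)}\sum_{i,j,m\in[n]}C_{ijm}\otimes C_{ijm}\,.
\]
The two expressions agree by (a).

An entry of $\kdel$ is the rank correlation that Fisher and Lee~\cite{FL82} proposed for circular data. For a single pair of variables, \eqref{eq:identity} is classical: it is the identity behind Daniels' inequality $|3n\tau-2(n+1)\rho|\le n-2$~\cite{Dan50}. Benaych-Georges and Espana~\cite{BE25} showed, using the decomposition of~\cite{BLR17}, that matrices built from antisymmetric kernels of order at least three are close to a multiple of $I_p$. Their result covers Lemma~\ref{lem:swap} below up to the constant. Our contribution is to observe that these two facts reduce Kendall's matrix to Spearman's, and that the second follows from one exchange of observations. We have not found this route to Theorem~\ref{thm:main} in the literature.

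\section{Proof of Theorem~\ref{thm:main}}

We begin with the identity, which is deterministic.

\begin{lemma}
\label{lem:identity}
We have $(n-2)\kdel=3n\ktau-2(n+1)\krho$, that is, \eqref{eq:identity} holds.
\end{lemma}

\begin{proof}
Expand $C_{ijm}\otimes C_{ijm}$ and sum over $[n]^3$. Each of the three square terms gives $n\sum_{i,j}A_{ij}\otimes A_{ij}$. Up to a cyclic relabeling of the indices and a matrix transposition, each of the six cross terms gives
\[
\sum_{i,j,m}A_{ij}\otimes A_{jm}
=\sum_j\Big(\sum_iA_{ij}\Big)\otimes\Big(\sum_mA_{jm}\Big)
=-\sum_jR_j\otimes R_j\,.
\]
Hence $n(n-1)(n-2)\kdel=3n^2(n-1)\ktau-2n(n^2-1)\krho$. Divide by $n(n-1)$.
\end{proof}

Next comes the symmetry.

\begin{lemma}
\label{lem:swap}
We have $\displaystyle \E\|\kdel-I_p\|_\F^2\le\frac{18p^2}{n(n-1)}$.
\end{lemma}

\begin{proof}
By (b), the diagonal entries of $\kdel$ equal $1$. For $k\ne l$, independence of the coordinates gives
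\[
\E\big[\kdel_{kl}^2\big]
=\binom n3^{-2}\sum_{T,T'}\E\big[C_T(k)C_{T'}(k)\big]\,\E\big[C_T(l)C_{T'}(l)\big]\,.
\]
Suppose that $T$ has two elements $i,j$ outside $T'$. Exchanging $X_i$ and $X_j$ preserves the law of the sample, leaves $C_{T'}$ unchanged, and turns $C_T$ into $-C_T$ by (a). So the term indexed by $(T,T')$ is zero. For each $T$, this leaves at most $3(n-2)$ triples $T'$, namely those containing two elements of $T$, and each of their terms is at most $1$. Thus
\[
\E\big[\kdel_{kl}^2\big]\le\frac{3(n-2)}{\binom n3}=\frac{18}{n(n-1)}\,.\qedhere
\]
\end{proof}

To conclude, let $a_n=\frac{2(n+1)}{3n}$ and $b_n=\frac{n-2}{3n}$. By Lemma~\ref{lem:identity}, the positive semidefinite matrices $\ktau$ and $a_n\krho+b_nI_p$ differ by $b_n(\kdel-I_p)$. Lemma~\ref{lem:swap} then gives
\begin{equation}
\label{eq:close}
\E\big\|\ktau-(a_n\krho+b_nI_p)\big\|_\F^2\le\frac{2p^2}{n^2}=o(p)\,.
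\end{equation}
The empirical spectral distribution of $\krho$ converges in probability to the law of $Y$ (Proposition~\ref{prop:spearman}). Since $a_n\to\frac23$ and $b_n\to\frac13$, that of $a_n\krho+b_nI_p$ converges in probability to the law of $\frac23Y+\frac13$. By~\eqref{eq:close} and Lemma~\ref{lem:hw}, so does that of $\ktau$. Theorem~\ref{thm:main} is proved.\qed

\appendix
\section{The standard Mar\v{c}enko-Pastur law}

This appendix states the two textbook results that we use, and derives from them the limit for Spearman's matrix.

\begin{theorem}[{\cite{MP67}; \cite[Theorem 3.6]{BS10}}]
\label{thm:mp}
Let $Z$ be an $n\times p$ matrix of i.i.d.\ real entries, drawn from a fixed law with mean $0$ and variance $1$. If $n\to\infty$ and $p/n\to\gamma\in(0,\infty)$, then the empirical spectral distribution of $Z^\top Z/n$ converges in probability to the standard Mar\v{c}enko-Pastur law with parameter $\gamma$. This law has density
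\[
\frac{\sqrt{(\gamma_+-x)(x-\gamma_-)}}{2\pi\gamma x}
\quad\text{on }[\gamma_-,\gamma_+]\,,\qquad \gamma_\pm=(1\pm\sqrt\gamma)^2\,,
\]
together with an atom of mass $1-1/\gamma$ at $0$ when $\gamma>1$.
\end{theorem}

For a real matrix $M$ with $p$ columns, let $s_k(M)=\lambda_k(M^\top M)^{1/2}$, $k\in[p]$, be its singular values, and let $\nu_M=\frac1p\sum_k\delta_{s_k(M)}$. When $M$ is positive semidefinite, $\nu_M$ is its empirical spectral distribution.

\begin{lemma}[{Hoffman-Wielandt inequality for singular values~\cite{Mir60}}]
\label{lem:hw}
If $M$ and $N$ are real matrices of the same size with $p$ columns, then
\[
\sum_{k=1}^p\big(s_k(M)-s_k(N)\big)^2\le\|M-N\|_\F^2\,.
\]
In particular, for sequences of random matrices with $\E\|M-N\|_\F^2=o(p)$, if $\nu_N$ converges in probability to $\nu$, then so does $\nu_M$.
\end{lemma}

The second assertion follows from the first by the Cauchy-Schwarz inequality, which gives $|\int f\,d\nu_M-\int f\,d\nu_N|\le\|M-N\|_\F/\sqrt p$ for every $1$-Lipschitz $f$.

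The next result is due to Bai and Zhou~\cite[Theorem 2.2]{BZ08}. We prove it by comparing ranks with uniform variables, following Wu and Wang~\cite{WW22}.

\begin{proposition}
\label{prop:spearman}
Under the assumptions of Theorem~\ref{thm:main}, the empirical spectral distribution of $\krho$ converges in probability to the law of $Y$.
\end{proposition}

\begin{proof}
Let $F_k$ be the distribution function of $X_1(k)$. The variables $U_i(k)=2F_k(X_i(k))-1$ are i.i.d.\ uniform on $[-1,1]$, so they have variance $1/3$. Given $X_i$, the variable $R_i(k)$ is a sum of $n-1$ independent signs with mean $U_i(k)$. Adding its variance and its squared bias, we get
\[
\E\big[(R_i(k)-nU_i(k))^2\big]\le(n-1)+1=n\,.
\]
Hence the $n\times p$ matrices with entries $M_{ik}=\sqrt{3/n^3}\,R_i(k)$ and $N_{ik}=\sqrt{3/n}\,U_i(k)$ satisfy $\E\|M-N\|_\F^2\le3p/n$. By Theorem~\ref{thm:mp}, $\nu_N$ converges in probability to the law of $\sqrt Y$, and by Lemma~\ref{lem:hw} so does $\nu_M$. The claim follows because $M^\top M=(1-n^{-2})\krho$.
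\end{proof}

\end{document}
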